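# A short proof of the entrywise Gaussian approximation for missing panel data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan and Wainwright proved that a spectral estimator of the missing entries of a low-rank panel has nearly Gaussian entrywise errors, with the optimal variance. We give a short, self-contained proof for both the four-block and the staggered design. It consists of one lemma on the truncated SVD and one exact identity. As in the original theorem, the rank may grow, the dimensions may be unbalanced, and no condition number or global incoherence parameter appears.

## 1. The theorem

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $s_j(X)$ for the $j$-th singular value, and $X^+$ for the pseudoinverse. The orthogonal projectors onto the top $r$ left and right singular subspaces of $X$ are $P_X$ and $Q_X$, with ties broken by a fixed measurable rule.

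**Model.** Let $M=U\Sigma V^\top$ be the compact SVD of an $N\times T$ matrix of rank $r$. Let $Y=M+E$, where $E$ has independent $\mathcal N(0,\sigma^2)$ entries and $\sigma=\omega/\sqrt{NT}$. In the *four-block design*, the entries with $i>N_1$ and $t>T_1$ are missing. Let $Y_{\rm up}$ be the first $N_1$ rows of $Y$, and let $Y_{\rm left}$ be its first $T_1$ columns. Let $U_1$ be the first $N_1$ rows of $U$, and let $V_1$ be the first $T_1$ rows of $V$.

**Estimator.** Fix a missing entry $(i,t)$. Let $u\in\mathbb R^{N_1}$ and $v\in\mathbb R^{T_1}$ be the observed parts of column $t$ and row $i$ of $Y$, and let $\xi$ and $\eta$ be their noise parts. Let $\hat U$ contain the top $r$ left singular vectors of $Y_{\rm left}$, and let $\hat U_1$ be its first $N_1$ rows. Put $\hat P=P_{Y_{\rm up}}$ and $\hat Q=Q_{Y_{\rm left}}$. Column $t$ of the rank-$r$ truncation of $Y_{\rm up}$ is $\hat Pu$, so Algorithm 1 of [YW] returns
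$$
\hat M_{it}=\hat x^\top\hat Pu,\qquad \hat x=\hat U_1(\hat U_1^\top\hat U_1)^{-1}\hat U_{i\cdot}^\top .
$$
Define the population weights and the variance by
$$
x=U_1(U_1^\top U_1)^{-1}U_{i\cdot}^\top,\qquad y=V_1(V_1^\top V_1)^{-1}V_{t\cdot}^\top,
$$
$$
\gamma_{it}=\sigma^2(|x|^2+|y|^2)=\frac{\omega^2}{NT}\Big\{U_{i\cdot}(U_1^\top U_1)^{-1}U_{i\cdot}^\top+V_{t\cdot}(V_1^\top V_1)^{-1}V_{t\cdot}^\top\Big\}.
$$

**Hypotheses.** Put $L=\log(N+T)$. For fixed positive constants $c_-,c_+,c_1$, assume that $\min(N_1,T_1)\ge c_1L$ and
$$
c_-\tfrac{N_1}{N}I\preceq U_1^\top U_1\preceq c_+\tfrac{N_1}{N}I,\qquad
c_-\tfrac{T_1}{T}I\preceq V_1^\top V_1\preceq c_+\tfrac{T_1}{T}I. \tag{S}
$$
Set
$$
\rho_N=\frac{\omega}{s_r(M)\sqrt{N_1}},\quad \rho_T=\frac{\omega}{s_r(M)\sqrt{T_1}},\quad \mu_i=\sqrt{\tfrac Nr}\,|U_{i\cdot}|,\quad \nu_t=\sqrt{\tfrac Tr}\,|V_{t\cdot}|.
$$
The noise and local incoherence conditions at tolerance $\delta$ are
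$$\max(\rho_N,\rho_T)\sqrt{r+L}\le c\delta, \tag{C1}$$
$$\max(\mu_i\rho_T,\ \nu_t\rho_N)\sqrt r\le c\delta, \tag{C2}$$
$$\min\big(\mu_i/\sqrt{N_1},\ \nu_t/\sqrt{T_1}\big)\sqrt{rL}\le c\delta, \tag{C3}$$
$$\min(\rho_T/\mu_i,\ \rho_N/\nu_t)\big(\sqrt L+L/\sqrt r\big)\le c\delta. \tag{C4}$$

**Staggered design.** Here each row is observed on an initial segment, and the rows are sorted by decreasing segment length. For a missing entry $(i,t)$, let $N_1$ and $T_1$ be the numbers of observed entries in column $t$ and row $i$. Let $\bar N$ count the rows observed in all of the first $T_1$ columns, and let $\bar T$ count the columns observed in all of the first $N_1$ rows.

Algorithm 2 of [YW] applies the four-block estimator to the leading $\bar N\times\bar T$ submatrix, ignoring its bottom-right block. In this design (S) is also assumed for the first $\bar N$ rows of $U$ and the first $\bar T$ rows of $V$, with $\bar N,\bar T$ in place of $N_1,T_1$. The other hypotheses and the formula for $\gamma_{it}$ are unchanged.

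**Theorem 1** (Yan–Wainwright). *There is $c>0$, depending only on $c_-,c_+,c_1$, such that the following holds in either design. Let $0<\delta\le\sqrt L$. With probability $1-O((N+T)^{-10})$, every missing entry that satisfies the hypotheses above obeys*
$$
\left|\frac{\hat M_{it}-M_{it}}{\sqrt{\gamma_{it}}}-G_{it}\right|\le\delta,
\qquad\text{where}\quad G_{it}=\frac{x^\top\xi+y^\top\eta}{\sqrt{\gamma_{it}}}\sim\mathcal N(0,1).
$$

Two details of the printed statement need comment.

- In the four-block section of [YW], $\rho_N$ and $\rho_T$ are printed with $\sigma$ in place of $\omega$. We use $\omega$, as their proof and their staggered theorem do.
- No upper limit on $\delta$ is printed in [YW], although their proof needs one to make $\rho_N$ and $\rho_T$ small. Our range contains $(0,1]$. Section 7 shows that the statement is false for a large constant multiple of $\sqrt L$, so this range is the largest possible up to a constant.

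## 2. Previous work and what is new

The four-block procedure goes back to Bai and Ng [BN], who gave an asymptotic theory under factor-model assumptions. Yan and Wainwright [YW] proved Theorem 1. By a separate argument, which we do not revisit, they showed that $\gamma_{it}$ matches a Cramér–Rao bound. Xia, Yan and Wainwright [XYW] extended the linear approximation and the resulting confidence intervals to heteroskedastic sub-Gaussian noise under incoherence conditions. Bordino, Berrett and Klopp [BBK] proved mean squared error bounds for bilinear forms in multilayer panels.

We know of no earlier proof of Theorem 1 that is simpler than the original. That proof uses more than fifteen auxiliary results. It develops a "leave-one-block-out" theory of rotation-aligned singular vectors, sharpens it in a second pass for unbalanced matrices, and then propagates the expansions through $(\hat U_1^\top\hat U_1)^{-1}$.

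Our contribution is a proof that needs none of these steps. It rests on three observations.

1. The estimator can be analysed through the two projectors $\hat P$ and $\hat Q$. No singular vectors need to be aligned or expanded.
2. The necessary control of the top-left block follows from a one-line deterministic inequality, (4) below. This replaces leave-one-block-out.
3. Expanding around an oracle regression of the *noisy* column $u$ gives an exact identity, (9) below. Each of its five terms is bounded in one line.

The remaining ingredient is one ordinary leave-one-out step. That technique is standard [AFWZ, CCFM], and our use of it for projectors is close in spirit to [ZZ]. Viewing $x$ and $y$ as unit and time regression weights is familiar from the synthetic control literature; see [SDSY].

The argument proves the following more general expansion, which requires neither Gaussian noise, nor (S), nor any incoherence condition. Let $A$, $E_a$ and $Y_a=A+E_a$ be the top-left $N_1\times T_1$ blocks of $M$, $E$ and $Y$.

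**Theorem 2.** *In the four-block design, let the entries of $E$ be independent, with $\mathbb E e^{\theta E_{jl}}\le e^{\sigma^2\theta^2/2}$ for all real $\theta$. Suppose $s:=s_r(A)>0$. For $\ell\ge1$, put*
$$
k=r+\ell,\qquad n=N_1+T_1+N\|U_1\|^2+T\|V_1\|^2+\ell,\qquad \varepsilon=\sigma\sqrt n/s .
$$
*There are absolute constants $c_0,C>0$ such that the following holds if $\varepsilon\le c_0$. For each missing $(i,t)$, with probability at least $1-Ce^{-\ell}$, the estimator is well defined and $R:=\hat M_{it}-M_{it}-x^\top\xi-y^\top\eta$ satisfies*
$$
|R|\le C\sigma\left[\varepsilon\sqrt k\,(|x|+|y|)+\Big(\sqrt\ell+\frac{\sigma n}{s}\Big)|x||y|+\big(\sqrt\ell+\varepsilon\sqrt k\big)\frac{\sigma\sqrt k}{s}\right]. \tag{1}
$$

In Sections 3–5 we rescale so that $\sigma=1$, and $\lesssim$ hides absolute constants.

## 3. Standard tools

We use Weyl's inequality $|s_j(X+\Delta)-s_j(X)|\le\|\Delta\|$, and the identity $\|\Pi-\Pi'\|=\|(I-\Pi)\Pi'\|$ for orthogonal projectors of equal rank. We also use two textbook bounds, whose proofs we recall.

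**Wedin's bound** [W]. *If $Z=X+\Delta$ and $s_r(X)>s_{r+1}(Z)$, then*
$$
\|P_Z-P_X\|\le\frac{\max(\|\Delta Q_X\|,\ \|P_X\Delta\|)}{s_r(X)-s_{r+1}(Z)}. \tag{2}
$$

*Proof.* Put $a=\|(I-P_Z)P_X\|$ and $b=\|(I-Q_Z)Q_X\|$. The identity
$$(I-P_Z)XQ_X=(I-P_Z)Z(I-Q_Z)Q_X-(I-P_Z)\Delta Q_X$$
gives $s_r(X)a\le s_{r+1}(Z)b+\|\Delta Q_X\|$. Transposition gives $s_r(X)b\le s_{r+1}(Z)a+\|P_X\Delta\|$. Use the inequality whose left side is larger. ∎

**Concentration** [V, §4.4]. *Let $Z$ be a submatrix of $E$. Let $(K_1,K_2)$ be independent of $Z$, with ranks at most $p$ and $q$. With probability at least $1-e^{-\ell}$,*
$$
\|K_1ZK_2\|\le5\|K_1\|\|K_2\|\sqrt{p+q+\ell}. \tag{3}
$$

*Proof.* Condition on $K_1,K_2$. Take $\frac14$-nets, of sizes at most $9^p$ and $9^q$, of the unit spheres in the ranges of $K_1^\top$ and $K_2$. Then $\|K_1ZK_2\|\le2\|K_1\|\|K_2\|\max a^\top Zb$, where $a,b$ run over the nets. Each $a^\top Zb$ exceeds $\tau$ with probability at most $e^{-\tau^2/2}$. Take $\tau=\frac52\sqrt{p+q+\ell}$ and apply a union bound. ∎

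We apply (3) a bounded number of times and work on the event that every application holds. This event has probability at least $1-Ce^{-\ell}$.

## 4. The lemma

Let $P=AA^+$ and $Q=A^+A$. Since $A=U_1\Sigma V_1^\top$ has rank $r$,
$$
Px=x,\qquad Qy=y,\qquad u=Ay+\xi,\qquad v=A^\top x+\eta,\qquad M_{it}=x^\top Ay.
$$

**Lemma.** *Under the hypotheses of Theorem 2, with probability $1-O(e^{-\ell})$,*
$$
\|(I-\hat P)A\|\lesssim\sqrt n,\qquad \|\hat P-P\|\lesssim\varepsilon,\qquad |(\hat P-P)\xi|\lesssim\varepsilon\big(\sqrt k+\sqrt n\,|y|\big),
$$
$$
\|A(I-\hat Q)\|\lesssim\sqrt n,\qquad \|\hat Q-Q\|\lesssim\varepsilon,\qquad |(\hat Q-Q)\eta|\lesssim\varepsilon\big(\sqrt k+\sqrt n\,|x|\big).
$$

*Proof.* The second line is the first applied to $Y^\top$, so we prove the first.

Write $Y_{\rm up}=S+F$ with $S=U_1\Sigma V^\top$, and put $\lambda=s_r(S)$. By (3), $\|F\|\lesssim\sqrt{N_1+T+\ell}$. Since $\|V_1\|\le1$, this gives $\|F\|\|V_1\|\lesssim\sqrt n$.

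From $A=SVV_1^\top$ we get $s\le\lambda\|V_1\|\le\lambda$. Therefore $\|F\|/\lambda\le\|F\|\|V_1\|/s\lesssim\varepsilon$, and $\|F\|\le\lambda/4$ when $c_0$ is small.

*The first two bounds.* We have $\|(I-\hat P)Y_{\rm up}\|=s_{r+1}(Y_{\rm up})\le\|F\|$, so
$$
\|(I-\hat P)A\|\le\|(I-\hat P)S\|\,\|V_1\|\le2\|F\|\|V_1\|\lesssim\sqrt n. \tag{4}
$$
Consequently $\|\hat P-P\|=\|(I-\hat P)AA^+\|\lesssim\sqrt n/s=\varepsilon$.

*The third bound.* Remove the noise from column $t$ by setting
$$Y'=Y_{\rm up}-\xi e_t^\top=S+F',\qquad P'=P_{Y'},\qquad Q'=Q_{Y'}.$$
Since $\|F'\|\le\|F\|$, the argument just given also shows $\|P'-P\|\lesssim\varepsilon$. The projector $P'$ is independent of $\xi$, and $P'-P$ has rank at most $2r$. So (3) gives
$$
|(P'-P)\xi|\lesssim\varepsilon\sqrt k,\qquad |P'\xi|\lesssim\sqrt k,\qquad |\xi|\lesssim\sqrt n. \tag{5}
$$

Let $\bar y\in\mathbb R^T$ be $y$ padded with zeros. Since $Y'e_t=Ay=S\bar y$, we have $Y'(e_t-\bar y)=-F'\bar y$. As $s_r(Y')\ge3\lambda/4$,
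$$
|Q'e_t|\le|y|+\frac{|Y'(e_t-\bar y)|}{s_r(Y')}\le2|y|.
$$
Apply (2) with $X=Y'$ and $\Delta=\xi e_t^\top$. The denominator is at least $\lambda/2\ge s/2$, so
$$
\|\hat P-P'\|\le\frac2s\max\big(|\xi|\,|Q'e_t|,\ |P'\xi|\big)\lesssim\frac{\sqrt k+\sqrt n\,|y|}{s}.
$$
Now use (5) in $|(\hat P-P)\xi|\le\|\hat P-P'\|\,|\xi|+|(P'-P)\xi|$. ∎

## 5. Proof of Theorem 2

Define
$$
B=Y_a\hat Q,\qquad g=v-Y_a^\top x=\eta-E_a^\top x,\qquad z=A^+u=y+A^+\xi,
$$
$$
d=(\hat P-P)u=(\hat P-P)\xi-(I-\hat P)Ay,
$$
and the two scales
$$
\alpha=\sqrt k+\sqrt n\,|x|,\qquad \beta=|y|+\sqrt k/s.
$$
By (3), we have $\|E_a\|\lesssim\sqrt n$, $|Q\eta|\lesssim\sqrt k$ and $|A^+\xi|\lesssim\sqrt k/s$. Also $B-A=E_a\hat Q-A(I-\hat Q)$. The lemma and the triangle inequality therefore give
$$
\|B-A\|\lesssim\sqrt n,\quad |Qg|\lesssim\alpha,\quad |(\hat Q-Q)g|\lesssim\varepsilon\alpha,\quad |z|\lesssim\beta,\quad |d|\lesssim\sqrt n\,\beta. \tag{6}
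$$
In particular, when $c_0$ is small, $s_r(B)\ge s/2$ and $B$ has rank exactly $r$.

**Step 1: the weights.** The rank-$r$ truncation of $Y_{\rm left}$ is $Y_{\rm left}\hat Q=\hat UW$, where $W=\hat U^\top Y_{\rm left}$. Its first $N_1$ rows and its $i$-th row give $B=\hat U_1W$ and $v^\top\hat Q=\hat U_{i\cdot}W$.

Hence $\hat U_1$ has rank $r$ and the same range as $B$. So $\hat x$ is well defined and lies in that range. Since $\hat x^\top\hat U_1=\hat U_{i\cdot}$, we get $\hat x^\top B=v^\top\hat Q$, that is,
$$
(\hat x-x)^\top B=g^\top\hat Q. \tag{7}
$$

Let $\Pi$ be the orthogonal projector onto the range of $B$. By (6) and (7), $|\Pi(\hat x-x)|\le2|\hat Qg|/s\lesssim\alpha/s$. Since $x=AA^+x$, the remaining component is
$$(I-\Pi)(\hat x-x)=(I-\Pi)(B-A)A^+x,$$
which has length $\lesssim\sqrt n\,|x|/s$. Thus
$$
|\hat x-x|\lesssim\alpha/s. \tag{8}
$$

**Step 2: the identity.** Since $\hat Pu=Az+d$,
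$$
\hat M_{it}=x^\top Az+x^\top d+(\hat x-x)^\top Bz+(\hat x-x)^\top\big(d-(B-A)z\big).
$$
The first term is $x^\top Pu=x^\top u=M_{it}+x^\top\xi$. By (7) and $Qz=z$, the third term is $g^\top z+g^\top(\hat Q-Q)z$. Finally, $g^\top z=y^\top\eta-x^\top E_ay+g^\top A^+\xi$. Hence
$$
\boxed{R=-x^\top E_ay+g^\top A^+\xi+x^\top d+g^\top(\hat Q-Q)z+(\hat x-x)^\top\big(d-(B-A)z\big).} \tag{9}
$$

**Step 3: the five terms.** For the first two terms use (3), noting that $g$ is independent of $\xi$. For the third use the lemma and $(I-\hat P)x=(P-\hat P)x$. For the last two use (6) and (8). We obtain
$$
\begin{aligned}
|x^\top E_ay|&\lesssim\sqrt\ell\,|x||y|,\\
|g^\top A^+\xi|&\lesssim\sqrt\ell\,|Qg|/s\lesssim\sqrt{k\ell}/s+\varepsilon\sqrt\ell\,|x|,\\
|x^\top d|&\le|x|\,|(\hat P-P)\xi|+|(I-\hat P)x|\,|(I-\hat P)Ay|\lesssim\varepsilon|x|\big(\sqrt k+\sqrt n\,|y|\big),\\
|g^\top(\hat Q-Q)z|&\lesssim\varepsilon\alpha\beta,\\
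\big|(\hat x-x)^\top(d-(B-A)z)\big|&\lesssim(\alpha/s)\sqrt n\,\beta=\varepsilon\alpha\beta.
\end{aligned}
$$
Here
$$
\varepsilon\alpha\beta=\varepsilon\sqrt k\,|y|+\varepsilon^2\sqrt k\,|x|+\varepsilon\sqrt n\,|x||y|+\varepsilon k/s.
$$
Since $\ell\le k$, $\varepsilon\le1$ and $\varepsilon\sqrt n=n/s$, adding the five bounds gives (1). ∎

## 6. Proof of Theorem 1

It remains to translate the hypotheses. We restore $\sigma$, and implied constants may now depend on $c_-,c_+,c_1$.

**Four-block design.** Take $\ell=12L$. By (S), the bound $L\lesssim N_1$, and the inequality $s\ge s_r(U_1)s_r(M)s_r(V_1)$,
$$
n\lesssim N_1+T_1,\qquad \frac\sigma s\lesssim\frac{\rho_T}{\sqrt{N_1}}=\frac{\rho_N}{\sqrt{T_1}},\qquad |x|\asymp\mu_i\sqrt{\frac r{N_1}},\qquad |y|\asymp\nu_t\sqrt{\frac r{T_1}}. \tag{10}
$$
Put $h=\max(|x|,|y|)$, which is positive by (C4). Conditions (C1)–(C4) give, in this order,
$$
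\begin{aligned}
\varepsilon\sqrt k&\lesssim(\rho_N+\rho_T)\sqrt{r+L}\lesssim c\delta,\\
(\sigma n/s)|x||y|&\lesssim(\mu_i\rho_T+\nu_t\rho_N)\sqrt r\;h\lesssim c\delta h,\\
\sqrt\ell\,|x||y|&\lesssim\min\big(\mu_i/\sqrt{N_1},\ \nu_t/\sqrt{T_1}\big)\sqrt{rL}\;h\le c\delta h,\\
\sigma\sqrt{k\ell}/s&\lesssim\min(\rho_T/\mu_i,\ \rho_N/\nu_t)\sqrt{L(r+L)/r}\;h\le c\delta h.
\end{aligned}
$$
Since $\delta\le\sqrt L$, the first line gives $\varepsilon\le c_0$ and $\varepsilon\sqrt k\le\sqrt\ell$ when $c$ is small. Theorem 2 then yields
$$|R|\lesssim c\delta\sigma h\le c\delta\sqrt{\gamma_{it}}.$$
For small $c$, therefore, $|R|\le\delta\sqrt{\gamma_{it}}$ with probability $1-O((N+T)^{-12})$. The vectors $\xi$ and $\eta$ consist of distinct entries of $E$, so $G_{it}$ is exactly standard normal. A union bound over at most $(N+T)^2$ entries completes the proof.

**Staggered design.** Apply Theorem 2 to the leading $\bar N\times\bar T$ submatrix, again with $\ell=12L$. Let $U_{[\bar N]}$ be the first $\bar N$ rows of $U$. The left singular vectors of the signal submatrix form a matrix $U_{[\bar N]}H$, where $H$ is invertible and
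$$\|H\|^2=s_r(U_{[\bar N]})^{-2}\le N/(c_-\bar N).$$
Hence $\bar N\|U_1H\|^2\le(c_+/c_-)N_1$, and the same argument applies to $V$. Replacing $U$ by $UH$ does not change $x$. Likewise $y$ is unchanged, and $A=U_1\Sigma V_1^\top$ as before. So (10) still holds, and the rest of the proof is identical. ∎

## 7. The range of $\delta$ is optimal

This section is not needed for the proof. Theorem 1 extends to $\delta\le K\sqrt L$ for any fixed $K\ge1$, on replacing $c$ by $c/K$. We show that for any fixed $c$ it fails at $\delta=K\sqrt L$ once $K$ is large.

For a large integer $m$, take $r=N_1=T_1=\lceil2c_1\log m\rceil$, $N=T=mr$ and $\sigma=1$. Then $c_1L\le r\le3c_1L$. Let $M$ be the $m\times m$ array of blocks $\sqrt L\,I_r$. Condition (S) holds with $c_-=c_+=1$, and
$$\mu_i=\nu_t=1,\qquad\rho_N=\rho_T=\sqrt{r/L},\qquad\gamma_{it}=2.$$
So (C1)–(C4) hold with $\delta=K\sqrt L$ for some $K=K(c,c_1)$.

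Here $\hat P=\hat Q=I$, and $\hat M_{it}=v^\top Y_a^{-1}u$. Let $w$ be a unit normal to the last $r-1$ columns of $Y_a$. The first coordinate of $Y_a^{-1}u$ is $w^\top u/(w^\top Y_ae_1)$. Given $w$, the numerator and denominator are independent normal variables of variance one, and the denominator has mean at most $\sqrt L$ in absolute value. Therefore
$$
\mathbb P\big(|Y_a^{-1}u|\ge L\big)\ge\mathbb P\big(|w^\top u|\ge1,\ |w^\top Y_ae_1|\le1/L\big)\gtrsim e^{-L/2}/L.
$$
Given $Y_a$ and $u$, the estimator is normal with standard deviation $|Y_a^{-1}u|$. Hence
$$\mathbb P\big(|\hat M_{it}-M_{it}|\ge L\big)\gtrsim e^{-L/2}/L.$$
The conclusion of Theorem 1, with any standard normal $G_{it}$, would bound this probability by
$$\mathbb P\big(|G_{it}|\ge L/\sqrt2-K\sqrt L\big)+O(e^{-10L})=O(e^{-10L}).$$
This is a contradiction for large $m$.
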